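# Dimension-free central limit theorem and universal decay of magic for quantum channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repeated convolution drives a multi-qudit channel toward its mean channel. The known rates in this quantum central limit theorem (Q-CLT) depend on the magic gap and have prefactors that can be exponential in the number $m$ of qudits. We prove a Q-CLT in which the Ruzsa divergence decays exponentially from its initial value, with a half-life polynomial in the inverse of an entropic gap and otherwise independent of $m$. The same estimate holds for the worst-case channel relative entropy, so it also controls the diamond norm. For the decay of magic no gap is needed: $O(\log(m/\varepsilon))$ convolutions bring every channel within diamond distance $\varepsilon$ of a completely stabilizer-preserving operation. Both results follow from a new entropy contraction inequality on finite vector spaces. We also determine the exact asymptotic rate of the Q-CLT for each fixed channel.

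## I. Introduction

Stabilizer circuits are classically simulable [1], which makes nonstabilizerness, or magic, a resource for quantum computation [2]. It is therefore useful to know how quickly natural operations destroy it.

Bu, Gu and Jaffe [3,4] introduced a convolution of qudit states and channels. They showed that its iterates converge to a minimal stabilizer-projection state (MSPS), or to the corresponding channel. They later defined the quantum Ruzsa divergence and proved an entropic Q-CLT [5]. Wang, Ye, Wu, Xiong and Fei [6] extended this divergence to channels and sharpened the convergence bound. Related recent work treats submodularity of convolution entropies [7], entropy hierarchies below the mean state [8], and a limit theorem for bosonic channels [9].

The rates in [3–6] come from Hilbert–Schmidt estimates, and this has two costs. Even at constant magic gap, the bounds can require a number of convolutions linear in the number of qudits. They also deteriorate as the gap closes, so they give no uniform rate for the loss of magic.

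In this work, we address both costs by estimating the von Neumann entropy directly. We write the iterated convolution as an average over a classical random walk on phase space. The uncertainty principle forces this walk to spread in all directions outside one commuting family of Weyl operators. We then prove that such spreading contracts relative entropy at a dimension-free rate.

The last step uses the entropic polynomial Freiman–Ruzsa theorem of Gowers, Green, Manners and Tao [10,11], and an array argument dual to the one in [11]. Our induction over conditioned sources and our sampling of subspaces adapt ideas of Cohen and Zakharov [12] and Park [13]. Those papers bound $2H(X)-H(X+X')$ in characteristic two, where an exponential loss is unavoidable [13]. We bound the entropy deficiency of a sum, obtain a polynomial loss, and allow one summand to be arbitrary. A related notion of spreadness appears in [14], and the Freiman–Ruzsa theorem was used to force entropy growth in [15].

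Section II fixes notation. Section III states the contraction inequality, Section IV gives the two limit theorems, and Section V finds the exact rate. Section VI concludes, and the appendices contain the proofs.

## II. Preliminaries

Fix a prime $d\ge7$ and nonzero $s,t\in\mathbb Z_d$ with $s^2+t^2=1$. Logarithms are to base $d$. The letters $C,c$ denote positive constants that depend only on $d$ and may change from line to line.

A channel $\Phi$ from $n_A$ to $n_B$ qudits has a Choi state $J_\Phi$ on $m=n_A+n_B$ qudits. States are the case $n_A=0$. The Weyl operators are indexed by $V=\mathbb Z_d^{2m}$ and obey $w(x)w(y)=\omega^{\langle x,y\rangle/2}w(x+y)$, where $\omega=e^{2\pi i/d}$ and $\langle\cdot,\cdot\rangle$ is the symplectic form. Write $\Xi_\rho(x)=\operatorname{Tr}[\rho w(-x)]$ and $\Xi=\Xi_{J_\Phi}$.

The convolution is determined by $\Xi_{\rho\boxtimes\sigma}(x)=\Xi_\rho(sx)\Xi_\sigma(tx)$, and channels are convolved through their Choi states [4]. Put $\Phi_0=\Phi$ and $\Phi_{N+1}=\Phi_N\boxtimes\Phi$. Then $\Phi_N=\boxtimes^N\Phi$ satisfies

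$$\Xi_{J_{\Phi_N}}(x)=\Xi(s^Nx)\prod_{k=0}^{N-1}\Xi(s^ktx).\tag{1}$$

The set $\mathcal S=\{x:|\Xi(x)|=1\}$ is an isotropic subspace, of dimension $r$ say, and $\Xi$ vanishes outside $\mathcal S^\perp$ [4]. The mean channel $\widetilde{\mathcal M}(\Phi)$ has characteristic function $\Xi1_{\mathcal S}$. We call $\Phi$ zero-mean if $\Xi=1$ on $\mathcal S$.

We use the Ruzsa, Choi and worst-case divergences

$$\mathcal D_{Rz}(\Phi\|\Theta)=S(J_\Phi\boxtimes J_\Theta)-S(J_\Phi),\qquad \mathcal D_R(\Phi\|\Theta)=D(J_\Phi\|J_\Theta),$$

$$\mathcal D_\diamond(\Phi\|\Theta)=\sup_\varrho D\big((\mathrm{id}\otimes\Phi)\varrho\,\|\,(\mathrm{id}\otimes\Theta)\varrho\big).$$

Clearly $\mathcal D_R\le\mathcal D_\diamond$, and Pinsker's inequality gives $\|\Phi-\Theta\|_\diamond^2\le2\ln d\;\mathcal D_\diamond(\Phi\|\Theta)$. A channel is a completely stabilizer-preserving operation (CSPO) exactly when its Choi state is a mixture of stabilizer states [16]. The magic measure $\mathcal M_R(\Phi)$ is the minimum of $\mathcal D_R(\Phi\|\Theta)$ over CSPOs $\Theta$ [6].

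Set $D_N(\Phi)=\mathcal D_{Rz}(\Phi_N\|\widetilde{\mathcal M}(\Phi))$. Theorem 6 of [6] states, for zero-mean $\Phi$, that

$$D_N(\Phi)\le\log\Big(1+d^{-r}\sum_{x\notin\mathcal S}|\Xi(x)|^{2N+2}\Big).\tag{2}$$

The right side is of order $\lambda^N$, where $\lambda=\max_{x\notin\mathcal S}|\Xi(x)|^2$.

For a subspace $W\subseteq V$, let $\mathcal E_W$ be the average of the conjugations by $w(u)$ over $u\in W^\perp$. It multiplies characteristic functions by $1_W$ and preserves Choi states. Let $\Phi^W$ be the channel with Choi state $\mathcal E_WJ_\Phi$. Then $\Phi^{\mathcal S}=\widetilde{\mathcal M}(\Phi)$, and (1) gives $\Phi_N^W:=(\Phi_N)^W=\boxtimes^N(\Phi^W)$.

Define $K_\rho(W)=m-S(\mathcal E_W\rho)$. The following elementary facts are proved in Appendix A.

**Lemma 1.**

(i) If $W'\subseteq W$, then $K_\rho(W)-K_\rho(W')=D(\mathcal E_W\rho\|\mathcal E_{W'}\rho)$. The function $K_\rho$ is supermodular on subspaces.

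(ii) Let $W$ be isotropic. Then $\mathcal E_W\rho$ is a stabilizer mixture, and $H_\rho(W):=\dim W-K_\rho(W)$ is the Shannon entropy of the joint measurement of $\{w(x)\}_{x\in W}$. If $\sigma$ is an MSPS and $\Xi_\sigma$ has support $W$, then $S(\rho\boxtimes\sigma)=S(\mathcal E_W\rho)$.

(iii) If $R=W\cap W^\perp$, then $K_\rho(W)-K_\rho(R)\le\frac12\dim(W/R)$.

In particular,

$$D_N(\Phi)=\mathcal D_R(\Phi_N\|\Phi_N^{\mathcal S})\le m.\tag{3}$$

## III. Entropy contraction on finite vector spaces

In this section $d$ may be any prime, and $G$ is a finite-dimensional vector space over $\mathbb Z_d$. A *source* $\mathbf X=(X|Z)$ is a $G$-valued random variable $X$ together with finitely valued side information $Z$. For a subspace $W\subseteq G^*$, let $X_W$ record the values at $X$ of the linear forms in $W$. Define the *deficiency*

$$K_{\mathbf X}(W)=\dim W-H(X_W|Z),\qquad K(\mathbf X)=K_{\mathbf X}(G^*).$$

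Thus $K(\mathbf X)$ is the average relative entropy to the uniform law. Sums and differences of sources always refer to independent sources and retain all side information.

**Definition 1.** A source is *$\delta$-spread* if $K_{\mathbf X}(W)\le\delta\dim W$ for every $W\subseteq G^*$.

The next two propositions are proved in Appendices B and C.

**Proposition 1.** Fix $\delta_0>0$ depending only on $d$. If $\mathbf X$ is $(1-g)$-spread with $0<g\le\frac12$, then the sum of $q_0$ copies of $\mathbf X$ is $\delta_0$-spread for some $q_0\le(2/g)^C$.

**Proposition 2.** If $\mathbf X$ is $\delta$-spread and $\mathbf X'$ is a copy of it, then $K(\mathbf X-\mathbf X')\le C\delta^cK(\mathbf X)$.

In Appendix D we upgrade Proposition 2 to a strong data processing inequality.

**Theorem 1.** If $\mathbf X$ is $\delta$-spread, then every source $\mathbf Y$ satisfies

$$K(\mathbf X+\mathbf Y)\le C\delta^c\,K(\mathbf Y).\tag{4}$$

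For $Y$ uniform on the annihilator $W^0\subseteq G$, the ratio $K(\mathbf X+\mathbf Y)/K(\mathbf Y)$ equals $K_{\mathbf X}(W)/\dim W$. Subspace inputs therefore determine the contraction coefficient of additive noise up to a polynomial loss.

**Remark 1.** Theorem 1 also yields a Bogolyubov-type statement. Let $X$ be uniform on a set $A$ of density $d^{-K}$, and fix $\epsilon>0$. Fact (F3) in Appendix B gives $W$ with $\dim W\le K^{1+\epsilon}$ such that $X$ conditioned on $X_W$ is $K^{-\epsilon}$-spread. For large $K$, a sum of $q=O(1/\epsilon)$ copies then has deficiency below $\log2$. Hence $qA$ covers more than half of a coset of $W^0$, and $qA-qA\supseteq W^0$. For comparison, [17] obtains codimension $O(K^2)$ with eight summands over $\mathbb Z_2$.

## IV. Q-CLT with a dimension-free rate

The magic gap tests one Weyl operator at a time. We replace it by a quantity that tests commuting families.

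**Definition 2.** The *entropic gap* $g(\Phi)$ is the minimum of $\frac12$ and the numbers $H_{J_\Phi}(W)/\dim(W/\mathcal S)$, taken over isotropic $W\supsetneq\mathcal S$.

It is always positive, since $H_{J_\Phi}(W)=0$ only when $W\subseteq\mathcal S$. Both theorems of this section are proved in Appendix E.

**Theorem 2.** For every channel $\Phi$ there is an integer $T\le(2/g(\Phi))^C$ such that, for all $N\ge T$,

$$D_N(\Phi)\le\mathcal D_\diamond\big(\Phi_N\,\|\boxtimes^N\widetilde{\mathcal M}(\Phi)\big)\le2^{-\lfloor N/T\rfloor}D_0(\Phi).\tag{5}$$

If $\Phi$ is zero-mean, it follows that

$$\|\Phi_N-\widetilde{\mathcal M}(\Phi)\|_\diamond^2\le2m\ln d\cdot2^{-\lfloor N/T\rfloor}.\tag{6}$$

The diamond norm bounds in [4,6] lose a factor $d^{n_A}$ in passing from Choi states to channels. No such factor occurs in (6).

**Remark 2.** A polynomial dependence on $1/g$ is necessary. Suppose $g=g(\Phi)<\frac12$ is attained at $W$. By (1), the outcome of measuring $W$ on $J_{\Phi_N}$ is a linear combination of $N+1$ independent outcomes for $J_\Phi$. Hence

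$$D_N(\Phi)\ge\big(1-(N+1)g\big)\dim(W/\mathcal S).$$

The first $N$ with $D_N<\frac12$ thus lies between $1/(2g)-1$ and $(2/g)^C\log_2(8m)$.

Our second theorem shows that all slow convergence is classical.

**Theorem 3.** There is an integer $T_d$, depending only on $d$, with the following property. For every channel $\Phi$ there is an isotropic $W\supseteq\mathcal S$ such that all $\Phi_N^W$ are CSPOs and, for $N\ge T_d$,

$$\mathcal D_\diamond(\Phi_N\|\Phi_N^W)\le2^{-\lfloor N/T_d\rfloor}\,\mathcal D_R(\Phi\|\Phi^W)\le m\,2^{-\lfloor N/T_d\rfloor}.\tag{7}$$

Consequently,

$$\mathcal M_R(\Phi_N)\le m\,2^{-\lfloor N/T_d\rfloor},\qquad 0\le D_N(\Phi)-D_N(\Phi^W)\le m\,2^{-\lfloor N/T_d\rfloor}.\tag{8}$$

The quantity $D_N(\Phi^W)$ is the entropy deficiency of a classical weighted sum of measurement outcomes. Splittings of this kind into coherent and classical parts were studied in [8]. The new content of (8) is that the coherent part decays at a universal rate.

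**Example 1.** Let $\Phi(\rho)=\frac12\rho+\frac12\mathbb I/d^n$ on $n$ qudits. Then $\mathcal S=0$, and $|\Xi|=\frac12$ at $d^{2n}-1$ points. The right side of (2) is at least $2n-(N+1)\log4$, so it stays large until $N$ is of order $n$.

Concavity of entropy gives $g(\Phi)=\frac12$, and Theorem 2 gives $D_N\le2n\,2^{-\lfloor N/T\rfloor}$ with $T$ independent of $n$. On the other hand, $\Phi_N$ is the depolarizing channel with identity weight $2^{-N-1}$, so $D_N\ge n2^{-N}-1$. The form of (5) is therefore optimal up to the value of $T$.

## V. The exact rate of convergence

We now fix $\Phi$ and let $N\to\infty$. Let $\ell$ be the multiplicative order of $s$, and define

$$\chi_N=d^{-r}\sum_{y\notin\mathcal S}|\Xi(y)|^2\prod_{k=1}^N|\Xi(s^{-k}ty)|^2,\qquad \Lambda=\max_{y\notin\mathcal S,\ \Xi(y)\ne0}\ \prod_{k=1}^{\ell}|\Xi(s^kty)|^{2/\ell}.$$

An empty maximum is zero. The next result is proved in Appendix F.

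**Theorem 4.** If $\Lambda=0$, then $D_N(\Phi)=0$ for $N\ge\ell$. Otherwise,

$$D_N(\Phi)=\frac{\chi_N}{2\ln d}\Big(1+O\big(\sqrt{d^{m-r}\chi_N}\big)\Big)=\Theta(\Lambda^N),\tag{9}$$

where the constants in $\Theta$ depend on $\Phi$.

We always have $\Lambda\le\lambda$. Equality requires $|\Xi|^2=\lambda$ along an entire orbit of multiplication by $s$. Otherwise (2) overestimates $D_N$ by a factor exponential in $N$.

**Example 2.** Take the phase-flip channel $\Phi(\rho)=(1-p)\rho+pZ\rho Z^\dagger$ used in [6], with $0<p<1$, $d=7$ and $s=t=2$. The nonzero values of $|\Xi|$ are $|1-p+p\omega^a|$. The orbits of $a\neq0$ are $\{1,2,4\}$ and its negative, so

$$\Lambda=\big[(1-p)^7+p^7\big]^{1/3},\qquad\lambda=1-2p(1-p)\big(1-\cos\tfrac{2\pi}7\big).$$

At $p=0.15$ these formulas give $\Lambda\approx0.684$ and $\lambda\approx0.904$.

## VI. Summary

We have proved a Q-CLT for channels whose prefactor is the initial divergence and whose half-life is controlled by the entropic gap alone. We have also shown that magic decays with a half-life depending only on the local dimension. Both statements hold for worst-case inputs.

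The constants are not optimized, so (2) can be smaller than (5) for a particular channel and $N$. For large $N$, Theorem 4 gives the sharp answer. The best power of $1/g$ in Theorem 2 and the best value of $T_d$ remain open.

## Appendix A. Proof of Lemma 1

(i) The map $\mathcal E_{W'}$ is the trace-preserving conditional expectation onto the algebra spanned by $\{w(x)\}_{x\in W'}$. Hence $\operatorname{Tr}[\mathcal E_W\rho\,\log\mathcal E_{W'}\rho]=-S(\mathcal E_{W'}\rho)$, which proves the identity. Data processing under $\mathcal E_{W_2}$ gives

$$D(\mathcal E_{W_1+W_2}\rho\|\mathcal E_{W_1}\rho)\ge D(\mathcal E_{W_2}\rho\|\mathcal E_{W_1\cap W_2}\rho),$$

which is supermodularity.

(ii) The joint eigenspaces have dimension $d^{m-\dim W}$. The state $\mathcal E_W\rho$ is the mixture of their normalized projections, weighted by the outcome probabilities. The state $\rho\boxtimes\sigma$ is the same mixture with the outcomes multiplied by $s$ and shifted.

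(iii) Let $\dim(W/R)=2k$. After a Clifford unitary, $R$ consists of the $Z$-type operators on one register, and $W$ adds all Weyl operators on $k$ further qudits. Up to a maximally mixed factor, $\mathcal E_W\rho=\sum_ap_a|a\rangle\langle a|\otimes\rho_a$, with $\rho_a$ on those $k$ qudits. The map $\mathcal E_R$ replaces each $\rho_a$ by $\mathbb I/d^k$, which raises the entropy by at most $k$. ∎

## Appendix B. Proof of Proposition 1

We first collect the tools used in Appendices B–D. For $W'\subseteq W$, fix a complement $W''$ of $W'$ in $W$, and define the source $\mathbf X_{W/W'}=(X_{W''}|Z,X_{W'})$. Its deficiency on $W_1/W'$ is $K_{\mathbf X}(W_1)-K_{\mathbf X}(W')$. The following facts come from the chain rule and the fact that conditioning reduces entropy.

**(F1)** $K_{\mathbf X}$ is supermodular. The increment $K_{\mathbf X}(W)-K_{\mathbf X}(W')$ lies in $[0,\dim(W/W')]$. Extra side information cannot decrease it, and adding an independent source cannot increase it.

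**(F2)** The increment of $\mathbf X\pm\mathbf Y$ from $W'$ to $W$ is at most $K(\mathbf X_{W/W'}\pm\mathbf Y_{W/W'})$. The same holds for longer sums.

**(F3)** If $W$ maximizes $K_{\mathbf X}(W)-\delta\dim W$, then $\delta\dim W\le K_{\mathbf X}(W)$ and $\mathbf X_{G^*/W}$ is $\delta$-spread.

The Ruzsa distance is $\Delta[Y;Y']=H(Y-Y')-\frac12H(Y)-\frac12H(Y')$, computed with independent copies. It is nonnegative, symmetric and satisfies the triangle inequality [10]. If $u_L$ is uniform on a subspace $L\subseteq G$, then

$$2\Delta[Y;u_L]=2H(Y\bmod L)+\dim L-H(Y)=H(Y\bmod L)+K_Y(G^*)-K_Y(L^0).\tag{B1}$$

We use two published theorems.

**(PFR)** [11, Theorem 1.3]. For any $Y,Y'$ there is a subspace $L$ with $\Delta[Y;u_L],\Delta[Y';u_L]\le C\Delta[Y;Y']$.

**(BSG)** [10, Lemma A.2]. For any jointly distributed $Y,Y'$ with sum $\Sigma$,

$$\mathbb E\,\Delta[(Y|\Sigma);(Y'|\Sigma)]\le3I(Y;Y')+2H(\Sigma)-H(Y)-H(Y').$$

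To prove the proposition, let $\mathbf X$ be $(1-g)$-spread for some $g\in(0,1)$, with conditional laws $X_z$. Put

$$b=K(\mathbf X)-K(\mathbf X+\mathbf X')=\mathbb E_{z,z'}\Delta[X_z;-X_{z'}].$$

Choose $z'$ with $\mathbb E_z\Delta[X_z;-X_{z'}]\le b$, and apply (PFR) to a pair at distance at most $b$ containing $-X_{z'}$. The triangle inequality then gives a single $L$ with $\mathbb E_z\Delta[X_z;u_L]\le Cb$. For $W=L^0$, (B1) yields

$$Cb\ge g\dim W+K(\mathbf X)-K_{\mathbf X}(W)\ge gK(\mathbf X).$$

Thus $K(\mathbf X+\mathbf X')\le(1-cg)K(\mathbf X)$. Applying this to every projection $X_W$ shows that $\mathbf X+\mathbf X'$ is $(1-g)(1-cg)$-spread.

While $g\le\frac12$, each doubling multiplies $g$ by at least $1+c/2$. Afterwards it multiplies $1-g$ by at most $1-c/2$. Hence $C\log(2/g)$ doublings suffice. ∎

## Appendix C. Proof of Proposition 2

For independent copies $(X_i|Z_i)$ of $\mathbf X$, define

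$$\mathbf X^{[k]}=(X_1\,|\,X_2-X_1,\dots,X_k-X_1,Z_1,\dots,Z_k),\qquad\tau_k(\mathbf X)=kK(\mathbf X)-K(\mathbf X^{[k]}).$$

By the chain rule, $\tau_k$ is the deficiency of the tuple of differences. In particular $\tau_2(\mathbf X)=K(\mathbf X-\mathbf X')$, and $\tau_k$ is nondecreasing in $k$. We have $(\mathbf X^{[k]})^{[l]}=\mathbf X^{[kl]}$ and $(\mathbf X^{[k]})_{G^*/W}=(\mathbf X_{G^*/W})^{[k]}$. As in (F2),

$$\tau_k(\mathbf X)\le\tau_k(\mathbf X_{W/0})+\tau_k(\mathbf X_{G^*/W}).\tag{C1}$$

Write $\tau=\tau_d$. Let $\partial\mathbf X$ be the source $(X_i-X_1)_{i=2}^d$ on $G^{d-1}$, so that $K(\partial\mathbf X)=\tau(\mathbf X)$.

If $\mathbf X$ is $\delta$-spread, so is $\partial\mathbf X$. Indeed, take two independent sources and a subspace $W\subseteq G_1^*\oplus G_2^*$. The joint entropy on $W$ is at least that of the first source on $W\cap G_1^*$ plus that of the second on the projection of $W$ to $G_2^*$. So products preserve spreadness, and surjective linear maps plainly do too.

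We need three lemmas. The first uses the metric $\operatorname{dist}(L,L')=\dim L+\dim L'-2\dim(L\cap L')$ on subspaces.

**Lemma 2.** Let $\gamma$ be a function of $\alpha$ and also a function of $\beta$. Let $L_\alpha$ and $L_\beta$ be subspaces determined by $\alpha$ and $\beta$, respectively. Suppose that each of

$$\mathbb E\Delta[(Y|\alpha);u_{L_\alpha}],\quad\mathbb E\Delta[(Y|\beta);u_{L_\beta}],\quad I(Y;\alpha|\gamma),\quad I(Y;\beta|\gamma)$$

is at most $\epsilon$. Then $\mathbb E\operatorname{dist}(L_\alpha,L_\beta)\le12\epsilon$.

**Proof.** First suppose $\alpha$ and $\beta$ are independent given $(Y,\gamma)$. Then $I(Y;\alpha,\beta|\gamma)\le I(Y;\alpha|\gamma)+I(Y;\beta|\gamma)$, so

$$2H(Y|\alpha,\beta)\ge H(Y|\alpha)+H(Y|\beta)-2\epsilon.$$

The classes of $Y$ modulo $L_\alpha$ and $L_\beta$ determine its class modulo their intersection, so

$$H(Y|\alpha,\beta)\le\mathbb E\dim(L_\alpha\cap L_\beta)+H(Y\bmod L_\alpha|\alpha)+H(Y\bmod L_\beta|\beta).$$

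With (B1), these give $\mathbb E\operatorname{dist}(L_\alpha,L_\beta)\le6\epsilon$. In general, draw a fresh copy $\alpha'$ of $\alpha$ given $(Y,\gamma)$, and compare both subspaces with $L_{\alpha'}$. ∎

**Lemma 3.** Let $\mathbf Y$ be $\delta$-spread, with $0<\delta\le1$. Let $z,z'$ be independent samples of its side information, and let $P$ be the law of the independent difference $Y_z-Y_{z'}$. For any random subspace $W\subseteq G^*$ jointly distributed with $(z,z')$,

$$\mathbb EK_P(W)\le\delta^{1/4}\big(\mathbb E\dim W+2K(\mathbf Y)\big).$$

**Proof.** Put $\theta=\delta^{1/4}$, and let $R_z$ maximize $K_{Y_z}(R)-\theta\dim R$. Then $\mathbb E\dim R_z\le K(\mathbf Y)/\theta$. By (F1),

$$K_P(W)-K_P(W\cap R_z)\le K_{Y_z}(W+R_z)-K_{Y_z}(R_z)\le\theta\dim\big(W/(W\cap R_z)\big).$$

Repeating the step with $R_{z'}$ gives $K_P(W)\le\theta\dim W+K_P(R_z\cap R_{z'})$.

Let $E_k$ be the sum of $k$ fresh independent samples of $R_z$, and put $f(k)=\mathbb E\dim E_k\le kf(1)$. Since $E_k$ is independent of $(z,z')$, spreadness gives $\mathbb EK_P(E_k)\le\delta f(k)$. The subspace $(R_z+E_k)\cap(R_{z'}+E_k)$ contains both $E_k$ and $R_z\cap R_{z'}$. Its expected dimension is $2f(k+1)-f(k+2)$. Hence

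$$\mathbb EK_P(R_z\cap R_{z'})\le\delta kf(1)+\big[2f(k+1)-f(k+2)-f(k)\big].$$

The brackets telescope, and their sum over $0\le k<\lceil\delta^{-1/2}\rceil$ is at most $f(1)$. For some $k$ in this range, the right side is at most $2\sqrt\delta f(1)\le2\theta K(\mathbf Y)$. ∎

**Lemma 4.** Suppose $\mathbf Y=\mathbf X^{[d]}$ is $\delta$-spread, with $0<\delta\le1$. Put $\mathcal I=\tau(\mathbf Y)+\tau(\partial\mathbf X)-d\,\tau(\mathbf X)$. Then

$$\tau(\mathbf X)\le C\big(\mathcal I+\delta^{1/4}K(\mathbf X)\big).$$

**Proof.** *Step 1: approximate independence.* Take independent copies $(X_{ij}|Z_{ij})$ of $\mathbf X$, indexed by $i,j\in\mathbb Z_d$. For a linear space $F$ of functions $\mathbb Z_d^2\to\mathbb Z_d$, let $[F]$ consist of all the $Z_{ij}$ and the class of the array $(X_{ij})$ modulo $F\otimes G$. Set

$$I(F,F')=I\big([F];[F']\,\big|\,[F+F']\big)=H[F]+H[F']-H[F\cap F']-H[F+F'].$$

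If $F\cap F'\subseteq F_1\subseteq F$, then

$$I(F,F')-I(F_1,F')=I(F,F_1+F')\ge0.\tag{C2}$$

Let $F_{\rm r}$ be the functions of $i$ alone and $F_{\rm c}$ the functions of $j$ alone. Thus $[F_{\rm r}]$ records the differences within rows. The deficiencies are:

- $d\tau(\mathbf X)$ for each of $[F_{\rm r}]$ and $[F_{\rm c}]$;
- $\tau(\partial\mathbf X)$ for $[F_{\rm r}+F_{\rm c}]$;
- $d\tau(\mathbf X)+\tau(\mathbf Y)$ for $[F_{\rm r}\cap F_{\rm c}]$.

Therefore $I(F_{\rm r},F_{\rm c})=\mathcal I$. Also $0\le\mathcal I\le d^2K(\mathbf X)$, the deficiency of the whole array.

Put $Q=[\langle1,i,j\rangle]$ and $\Gamma=[F_{\rm r}+\langle j\rangle]$, so that $\Gamma$ is a function of $Q$. Define

$$U_1=X_{10}-X_{00},\qquad U_2=X_{01}-X_{00},\qquad U_3=U_1-U_2.$$

The pairs $(Q,U_1)$, $(Q,U_2)$, $(Q,U_3)$ and $(\Gamma,U_2)$ carry the same information as $[\langle1,j\rangle]$, $[\langle1,i\rangle]$, $[\langle1,i+j\rangle]$ and $[F_{\rm r}]$, respectively. By (C2),

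$$I(U_2;Q,U_1|\Gamma)=I(F_{\rm r},\langle1,j\rangle)\le\mathcal I,\qquad I(U_1;U_2|Q)\le\mathcal I.$$

The law of the array is invariant under $GL_2(\mathbb Z_d)$ acting on the indices. Hence the three entropies $H(U_a|Q)$ are equal, and $I(U_a;U_b|Q)\le\mathcal I$ whenever $a\ne b$.

*Step 2: a subspace that depends only on the row differences.* Condition on $Q$ and apply (BSG) to $(U_1,-U_3)$ and $(U_1,-U_2)$, whose sums are $U_2$ and $U_3$. Then (PFR) gives subspaces $L_a=L_a(Q,U_a)$ with

$$\mathbb E\Delta[(U_1|Q,U_a);u_{L_a}]\le C\mathcal I,\qquad a=2,3.\tag{C3}$$

Lemma 2, with $Y=U_1$ and $\gamma=Q$, gives $\mathbb E\operatorname{dist}(L_2,L_3)\le C\mathcal I$.

Draw a fresh copy $(Q',U_3')$ of $(Q,U_3)$ given $[F_{\rm r}]$, and set $L=L_3(Q',U_3')$. Given $(Q,U_3)$, the variable $U_2$ is a translate of $U_1$. Moreover,

$$I(U_2;Q,U_3|\Gamma)=I(U_2;Q|\Gamma)+I(U_2;U_3|Q)\le2\mathcal I.$$

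Lemma 2, now with $Y=U_2$ and $\gamma=\Gamma$, gives $\mathbb E\operatorname{dist}(L_3,L)\le C\mathcal I$. Thus

$$\mathbb E\operatorname{dist}(L_2,L)\le C\mathcal I,\tag{C4}$$

and $L$ is independent of the array given $[F_{\rm r}]$.

*Step 3: conclusion.* Let $\widehat P$ be the law of $U_1$ given $(Q,U_2)$, and let $P$ be its law given $[F_{\rm r}]$. Further conditioning on $L$ changes neither law. By (B1) and (C3),

$$\mathbb E\big[K_{\widehat P}(G^*)-K_{\widehat P}(L_2^0)\big]\le C\mathcal I.$$

By (F1) and (C4), the same bound holds with $L$ in place of $L_2$. Since $[F_{\rm r}]$ is a function of $(Q,U_2)$, (F1) then gives

$$\mathbb E\big[K_P(G^*)-K_P(L^0)\big]\le C\mathcal I.$$

Also, (B1), (C3) and (C4) give

$$\mathbb E\dim L^0\le\mathbb EK_{\widehat P}(G^*)+C\mathcal I\le CK(\mathbf X).$$

The variable $U_1$ given $[F_{\rm r}]$ is exactly the difference of two independent copies of $\mathbf Y$, one from each of rows $0$ and $1$. Since $K(\mathbf Y)\le dK(\mathbf X)$, Lemma 3 yields

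$$K(\mathbf Y-\mathbf Y')\le C\mathcal I+C\delta^{1/4}K(\mathbf X).$$

Finally, expand $\tau(\mathbf X)$ by the chain rule. Each of the $d-1$ terms is the deficiency of $X_k-X_1$ given earlier differences. Each is at most $K(\mathbf Y-\mathbf Y')$, because the latter involves more side information. ∎

We now prove the proposition. Let $\eta(\delta)\le d$ be the supremum of $\tau(\mathbf X)/K(\mathbf X)$ over all $\delta$-spread sources of positive deficiency, on all spaces $G$.

Suppose first that $\mathbf X^{[d]}$ is $\delta$-spread. Then so are $\mathbf X$ and $\partial\mathbf X$. Since $K(\mathbf X^{[d]})+K(\partial\mathbf X)=dK(\mathbf X)$, we have

$$\mathcal I\le d\eta(\delta)K(\mathbf X)-d\tau(\mathbf X).$$

Substituting into Lemma 4 gives, for a constant $a\in(0,1)$ depending only on $d$,

$$\tau(\mathbf X)\le\big[(1-a)\eta(\delta)+\delta^{1/4}\big]K(\mathbf X).\tag{C5}$$

Now let $\mathbf X$ be any $\delta/(2d)$-spread source, and apply (F3) to $\mathbf X^{[d]}$ at level $\delta$. The resulting $W$ has $\dim W\le dK(\mathbf X)/\delta$, so $K_{\mathbf X}(W)\le K(\mathbf X)/2$. In (C1), the first term is at most $\eta(\delta)K_{\mathbf X}(W)$. The second obeys (C5), and its source carries at least half of the deficiency. Hence

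$$\eta\big(\delta/(2d)\big)\le(1-a/2)\,\eta(\delta)+\delta^{1/4}.$$

Iterating from $\delta=1$ and using monotonicity gives $\eta(\delta)\le C\delta^c$. Since $\tau_2\le\tau$, the proposition follows. ∎

## Appendix D. Proof of Theorem 1

*Step 1: many copies.* Let $\mathbf Y$ be $\epsilon$-spread, and write $K=K(\mathbf Y)$. We claim that, for powers of two $k\le1/\epsilon$,

$$\tau_k(\mathbf Y)\le C(k\epsilon)^c\,kK.\tag{D1}$$

Put $\mathbf B=\mathbf Y^{[k]}$ and $\beta_k=\max_W[K_{\mathbf B}(W)-k\epsilon\dim W]\ge0$. Then $\beta_1=0$ and $K(\mathbf B)\le kK$. For every $W$, the definition of $\tau_2$ gives

$$K_{\mathbf B^{[2]}}(W)+\tau_2(\mathbf B)=2K_{\mathbf B}(W)+\tau_2(\mathbf B_{G^*/W}).$$

Apply (F3) to $\mathbf B_{G^*/W}$ at level $\theta=\sqrt{k\epsilon}$. This gives $W'\supseteq W$ with $\dim(W'/W)\le kK/\theta$. By (C1) and Proposition 2,

$$\tau_2(\mathbf B_{G^*/W})\le K_{\mathbf B}(W')-K_{\mathbf B}(W)+C\theta^ckK.$$

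Combining the last two displays,

$$K_{\mathbf B^{[2]}}(W)+\tau_2(\mathbf B)\le2\beta_k+2k\epsilon\dim W+(\theta+C\theta^c)kK.$$

Maximize over $W$ and use $\tau_{2k}(\mathbf Y)=2\tau_k(\mathbf Y)+\tau_2(\mathbf B)$. This gives

$$\frac{\beta_{2k}+\tau_{2k}(\mathbf Y)}{2k}\le\frac{\beta_k+\tau_k(\mathbf Y)}k+C(k\epsilon)^cK.$$

Summing the geometric series proves (D1).

*Step 2: one scale.* Let $\mathbf X$ be arbitrary. By subadditivity of entropy, the tuple $(X+Y_1,\dots,X+Y_k)$ has deficiency at least $kK(\mathbf X+\mathbf Y)$. The tuple is linearly equivalent to the differences $Y_i-Y_1$ together with $X+Y_1$. Its deficiency is therefore at most $\tau_k(\mathbf Y)+K(\mathbf X)$.

Let $\mu\in(0,1]$. If $\epsilon\le\mu$, choose a power of two $k\in(\mu/(2\epsilon),\mu/\epsilon]$ and apply (D1). We obtain

$$K(\mathbf X+\mathbf Y)\le\frac{2\epsilon}\mu K(\mathbf X)+C\mu^cK(\mathbf Y).\tag{D2}$$

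If $\epsilon>\mu$, this holds trivially by (F1).

*Step 3: all scales.* Let $\mathbf X$ be $\delta$-spread with $\delta\le1$, and let $\mathbf Y$ be arbitrary. Set $W_0=0$. For $i\ge1$, let $W_i$ maximize $K_{\mathbf Y}(W)-2^{-i}\dim W$ over $W\supseteq W_{i-1}$. Write $\mathbf X_i,\mathbf Y_i$ for the sources on $W_i/W_{i-1}$, and $v_i$ for its dimension. Then $\mathbf Y_i$ is $2^{1-i}$-spread, and

$$2^{-i}v_i\le K(\mathbf Y_i),\qquad K(\mathbf X_i)\le K_{\mathbf X}(W_i)\le\delta\sum_{l\le i}v_l.$$

The chain stabilizes at some $W_\infty$. The source $\mathbf Y_{G^*/W_\infty}$ is $2^{-i}$-spread for every $i$, so it has zero deficiency. By (F2) and (D2),

$$K(\mathbf X+\mathbf Y)\le\sum_i\Big[\frac{2^{2-i}\delta}\mu\sum_{l\le i}v_l+C\mu^cK(\mathbf Y_i)\Big]\le\Big(\frac{8\delta}\mu+C\mu^c\Big)K(\mathbf Y).$$

Taking $\mu=\sqrt\delta$ proves (4). ∎

## Appendix E. Proofs of Theorems 2 and 3

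Write $J=J_\Phi$. Both theorems follow from the next lemma.

**Lemma 5.** Let $0<g\le\frac12$. Suppose that $K_J(W')-K_J(W)\le(1-g)\dim(W'/W)$ for all $W'\supseteq W$. Then there is an integer $T\le(2/g)^C$, depending only on $g$ and $d$, such that

$$\mathcal D_\diamond(\Phi_N\|\Phi_N^W)\le2^{-\lfloor N/T\rfloor}\mathcal D_R(\Phi\|\Phi^W)\qquad(N\ge T).$$

**Proof.** *A classical variable.* The map $x\mapsto w(x)^{\otimes d}$ is an ordinary representation of $V$, because the $d$ commutation phases cancel. Measuring it on $J^{\otimes d}$ gives a random variable $X\in G:=V^*$ with $\mathbb E\,\omega^{-X(x)}=\Xi(x)^d$.

If the first copy of $J$ is replaced by $\mathcal E_{W'}J$, the outcome has the law of $X+u_{W'^0}$. Data processing and Lemma 1(i) therefore give

$$K_X(W')-K_X(W)\le K_J(W')-K_J(W)\qquad(W'\supseteq W).$$

Thus the source $\mathbf X_{V/W}$ is $(1-g)$-spread, and its deficiency is at most $\mathcal D_R(\Phi\|\Phi^W)$.

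*Reduction to a random walk.* Let $q=\lfloor N/d^2\rfloor$. Since $s$ has order less than $d$, at least $qd$ of the factors in (1) equal $\Xi(tx)$. Remove $qd$ of them, and write the remaining product as $\prod_j\Xi(b_jx)$.

The squares of all coefficients in (1) sum to $1$, and $qdt^2=0$ in $\mathbb Z_d$. Hence $\sum_jb_j^2=1$. It follows that $w(x)\mapsto\bigotimes_jw(b_jx)$ extends to a unital $*$-homomorphism (see also [7]). So $\prod_j\Xi(b_jx)$ is the characteristic function of a state.

This function vanishes at nonzero points supported on the input qudits, so the state is a Choi state. The same is true of its Weyl conjugates. For $v\in V^*$, let $\Psi_v$ be the channel with characteristic function $\omega^{-tv(x)}\prod_j\Xi(b_jx)$.

Let $\Sigma$ be the sum of $q$ independent copies of $X$. Comparing characteristic functions gives

$$\Phi_N=\mathbb E\,\Psi_\Sigma,\qquad\Phi_N^W=\mathbb E\,\Psi_{\Sigma+u_{W^0}}.$$

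For any input $\varrho$, apply data processing to the preparation $v\mapsto(\mathrm{id}\otimes\Psi_v)\varrho$. This yields

$$\mathcal D_\diamond(\Phi_N\|\Phi_N^W)\le H(\Sigma+u_{W^0})-H(\Sigma)=K_\Sigma(V)-K_\Sigma(W).$$

By (F2), the right side is at most the deficiency of a sum of $q$ copies of $\mathbf X_{V/W}$.

*Contraction.* Choose $\delta_0$ so that the factor in (4) is at most $\frac12$, and take $q_0$ from Proposition 1. By Theorem 1, adding a block of $q_0$ copies at least halves the deficiency. Set $T=2d^2q_0$. For $N\ge T$ we have $q\ge1+q_0\lfloor N/T\rfloor$, which proves the lemma. ∎

**Proof of Theorem 2.** We verify the hypothesis for $W=\mathcal S$ and $g=g(\Phi)$. Let $W'\supseteq\mathcal S$. Since $\Xi$ vanishes outside $\mathcal S^\perp$, replacing $W'$ by $W'\cap\mathcal S^\perp$ does not change $K_J(W')$. We may thus assume that $R=W'\cap W'^\perp$ contains $\mathcal S$. Lemma 1 and Definition 2 give

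$$K_J(W')-K_J(\mathcal S)\le\tfrac12\dim(W'/R)+(1-g)\dim(R/\mathcal S)\le(1-g)\dim(W'/\mathcal S).$$

Lemma 5 and (3) now give (5). For zero-mean $\Phi$, (1) shows that $\boxtimes^N\widetilde{\mathcal M}(\Phi)=\widetilde{\mathcal M}(\Phi)$. Pinsker's inequality then gives (6). ∎

**Proof of Theorem 3.** Among the maximizers of $K_J(W)-\frac12\dim W$, choose $W$ of least dimension. By Lemma 1(iii), $W\cap W^\perp$ is also a maximizer. Hence $W$ is isotropic, and every $\Phi_N^W$ is a CSPO. Supermodularity gives

$$K_J(W+\mathcal S)-K_J(W)\ge K_J(\mathcal S)-K_J(\mathcal S\cap W)=\dim\big((W+\mathcal S)/W\big),$$

so maximality forces $\mathcal S\subseteq W$.

Maximality is also the hypothesis of Lemma 5 with $g=\frac12$, which proves (7) and the bound on $\mathcal M_R$. Finally, $\Phi^W$ and $\Phi$ have the same mean channel. Lemma 1(i) and (3) give

$$D_N(\Phi)=\mathcal D_R(\Phi_N\|\Phi_N^W)+D_N(\Phi^W),$$

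which completes the proof of (8). ∎

## Appendix F. Proof of Theorem 4

Put $J_N=J_{\Phi_N}$ and $M=d^{m-r}$. The state $\mathcal E_{\mathcal S}J_N$ is maximally mixed on an $M$-dimensional subspace containing the support of $J_N$. Write the eigenvalues of $J_N$ on that subspace as $(1+e_a)/M$, so that $\sum_ae_a=0$.

Parseval's identity and the substitution $y=s^Nx$ in (1) give

$$\frac1M\sum_ae_a^2=M\|J_N-\mathcal E_{\mathcal S}J_N\|_2^2=\chi_N.$$

In particular, $|e_a|\le\sqrt{M\chi_N}$. By (3),

$$D_N(\Phi)\ln d=\frac1M\sum_a\big[(1+e_a)\ln(1+e_a)-e_a\big].$$

Each summand equals $\frac12e_a^2(1+O(|e_a|))$, which proves the first equality in (9).

The factors in each term of $\chi_N$ are periodic in $k$ with period $\ell$. A term therefore either vanishes for all $N\ge\ell$, or is comparable to the $N$th power of the geometric mean of one period. The largest such mean is $\Lambda<1$, and the remaining assertions follow. ∎
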